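\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A 6-Competitive Algorithm and a Lower Bound above Two\\
for Capacitated Line Aggregation with Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated line aggregation with maximum delay, requests appear over
time on a half-line and must be grouped into batches of bounded capacity.
A batch costs its largest distance from the origin plus its longest
waiting time. Lu, Ren, and Liu obtained competitive ratios of about $56.785$
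deterministically and $40.962$ with randomization, against a deterministic
lower bound of $2$.

We give a deterministic polynomial-time algorithm with competitive ratio
$6$, for every capacity and for arbitrary indivisible request sizes.
It rounds neither distances nor times. Requests pay for batches by
extending timers, and these payments form a feasible dual solution.

We also prove that no deterministic algorithm is $2.1$-competitive once
the capacity is at least $416$, even with three locations. The ratio $2$
is optimal on a line without capacity and at one location with capacity,
but it cannot be attained when both features are present. The exact
optimal ratio remains open.
\end{abstract}

\section{Introduction}

An aggregation algorithm holds requests back so that they can share a
service, and it pays for the time they wait. TCP acknowledgment is the
simplest case~\cite{dooly}. Lines and trees add the question of how far
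each service should reach~\cite{chain,mla}. Under \emph{per-batch maximum
delay}, a batch pays only for its longest wait. Without a capacity
constraint, the optimal deterministic competitive ratio for this objective
is $2$ on rooted trees~\cite{uncap}.

Lu, Ren, and Liu~\cite{source} introduced the capacitated version of line
aggregation with delay (LAD), in which a batch holds at most $g$ requests.
A batch waiting for a distant request can carry nearby requests for free,
but it may fill up with requests that would have been cheap to serve
separately. Removing them later means paying for their wait a second time.
The path-load algorithm of~\cite{source} rations the places in each batch
and has ratio $36+12\sqrt3<56.785$. Its randomized version has ratio
$(18+6\sqrt3)/\ln2<40.962$. Their deterministic lower bound is $2$, which
is tight at one location, and they ask for the optimal ratio on the line.

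The most natural answer would be that capacity is free and the ratio is
still $2$. We show that this is false, and that capacity raises the
optimal deterministic ratio by a factor of at most three.

\paragraph{Our contributions.}
We improve both sides of the gap.
\begin{itemize}[leftmargin=*]
\item We give a deterministic $6$-competitive algorithm for every capacity
(Theorem~\ref{thm:upper}). The same algorithm and constant apply to
arbitrary indivisible sizes, including zero sizes. The bound is also below
the randomized ratio of~\cite{source} and their ratio $18+6\sqrt3$ for
dyadic distances.
\item For every $g\ge416$, no deterministic algorithm is
$2.1$-competitive (Theorem~\ref{thm:lower}). The instances use equal sizes
and three locations.
\end{itemize}

\paragraph{Our techniques.}
Both results concern the places that nearby requests occupy in a distant
batch.
\begin{itemize}[leftmargin=*]
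\item \emph{Timers.}
A request pays for a place by extending a timer. A timer that has collected
enough opens a shorter-lived batch of its own. Each running timer suspends
decisions for a range of distances, and these ranges are disjoint. An
offline batch is therefore charged by at most one timer at a time, apart
from payments that its capacity already bounds.
\item \emph{A blocked batch.}
The adversary forces the algorithm to keep a distant batch almost full of
cheaper requests. After these have aged, it releases very near requests
that just fail to fit. Every way of making room costs too much.
\end{itemize}

\subsection{Related work}

\paragraph{Capacitated aggregation with maximum delay.}
The closest work is~\cite{source}, from which we take three ideas. A
request is offered to the nearest larger batch. It reserves an amount of
time proportional to its size and to the scale of that batch. The analysis
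separates the batches above and below the radius of an offline batch.
What is new is the timer mechanism, which replaces their dyadic intervals,
cohorts, and two separate certificates.\footnote{The arXiv record
of~\cite{source} also appears under the title \emph{Capacitated Multi-Level
Aggregation with Maximum Delay}. We have not had access to that version.
All comparisons and theorem numbers refer to the version on the line.}
The case of one location and arbitrary sizes is bin packing with per-bin
maximum delay~\cite{bin}.

\paragraph{Maximum delay without capacity.}
The optimal ratios $2$ (deterministic) and $e/(e-1)$ (randomized) hold for
monotone subadditive service costs~\cite{uncap,cover}. The deterministic
lower bound issues a new request just after each service, an argument
going back to Dooly, Goldman, and Scott~\cite{dooly}. We use it as the last
stage of our construction.

\paragraph{Dual prices.}
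Letting requests pay toward the opening of a shared resource is the
primal-dual idea used by Jain and Vazirani~\cite{jv} for facility location.
Prices bounded on every set by its service cost plus its arrival span
appear in~\cite{facility} for uncapacitated problems with maximum delay.
We need this bound only for sets that fit in one batch.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the notation. Section~\ref{sec:upper}
presents the algorithm and derives its guarantee from three lemmas.
Section~\ref{sec:lower} describes the lower-bound construction.
Appendices~\ref{app:upper} and~\ref{app:lower} give the detailed proofs.

\section{Preliminaries}\label{sec:model}

A request $r$ arrives at time $a_r\ge0$ and then reveals a \emph{radius}
$x_r\ge0$ and a size $s_r\in[0,1]$. A nonempty set $Q$ is \emph{feasible}
if $s(Q)=\sum_{r\in Q}s_r\le1$. Serving a feasible set of pending requests
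at time $t$ costs
\[
 \max_{r\in Q}x_r+\max_{r\in Q}(t-a_r).
\]
LAD with capacity $g$ is the case $s_r=1/g$. Services take no time, and
simultaneous batches are paid separately. Arrivals precede services at the
same time. The input is finite and its end is not announced. Each request
must be served once. An algorithm is $R$-competitive if $\ALG\le R\OPT$ on
every input.

For a nonempty set $B$, write
\[
 X_B=\max_{r\in B}x_r,\qquad D_B=\max_{r\in B}a_r-\min_{r\in B}a_r.
\]
Every service of $B$ costs at least $X_B+D_B$. Hence numbers $y_r$ satisfy
$\sum_ry_r\le\OPT$ whenever
\begin{equation}\label{eq:dual}
 \sum_{r\in B}y_r\le X_B+D_B\qquad\text{for every feasible }B.
\end{equation}

\section{A 6-competitive algorithm for LAD}\label{sec:upper}

We first explain what the grid of~\cite{source} achieves and then describe
its replacement.

\subsection{Why a fixed grid is expensive}

The ratio in~\cite{source} is a product of three losses. Rounding radii
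costs a factor $2$, a batch costs $3$ times the width of its interval, and
the charging argument costs a factor $6+2\sqrt3$. In return, the grid
ensures that every interval is decided before the smaller intervals
inside it.

Without a grid, a distant request can arrive while a smaller batch is
open. Enlarging that batch is unsafe, since it may already be full of
nearby requests. Opening another batch at once is also unsafe, since a
quick run of slightly increasing radii would open many. We make the distant
request wait until the smaller commitment has run out. This wait is short
compared with its radius.

\subsection{Timers and their bands}

Give each request the \emph{length} $\ell_r=x_r/4$. A \emph{timer} $w$ has
a start time $t_w$, a duration $h_w$, a floor $L_w$, and a ceiling $U_w$.
These will satisfy
\[
 0\le h_w\le L_w\le U_w\le\infty.
\]
The timer \emph{runs} during $[t_w,t_w+h_w)$ and then expires. Its
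\emph{band} is $(L_w,U_w]$. While it runs, it \emph{blocks} every request
whose length lies in its band. Running timers are kept in a list, with
higher bands first.

A new timer is \emph{saving}: its duration may grow and its floor may
fall. It may later \emph{open} a batch $Q_w$, initially empty. From then on
we call the timer \emph{open}, and its parameters are fixed. The batch is
meant for requests of length at most $L_w$.

A running open timer $u$ can start a \emph{child}. This is a saving timer
with ceiling $L_u$, inserted directly after $u$ in the list. A request $r$
buys a place in $Q_u$ by extending a child of $u$ by $2s_rL_u$. The
children of $u$ run one after another and last at most $2L_u$ in total, so
this price enforces capacity. A request may not extend a duration beyond
its own length. If the price would force it to, the child opens a batch of
its own. A child keeps running when its parent expires.

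\paragraph{A worked example.}
Let $g=8$. At time $0$, a request of radius $32$ opens a timer $u$ with
floor $8$. Since this request takes a place itself, the rule below gives
$u$ duration $6$ rather than $8$. At time $1$, a request of radius $12$
and length $3$ joins $Q_u$. It pays with a child $v$ of duration $2$ and
band $(3,8]$.

At time $2$, requests of radii $16$ and $4$ arrive. The first has length
$4$ and is blocked by $v$. The second has length $1$, which is less than
the duration of $v$. So $v$ opens a batch with floor $2$, and the request
joins it by starting a child of duration $1/2$. At time $3$, timer $v$
expires and its batch is served for cost $5$. The blocked request now joins
$Q_u$, which is served at time $6$ for cost $38$. The algorithm pays $43$,
and the optimum is $34$.

\subsection{The algorithm and its guarantee}

Algorithm~\ref{alg:timers} gives the full rule. Step~5 deducts the size of
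an opening request from the time available to later requests, either by
keeping the timer short or by starting a child.

\begin{algorithm}[!ht]
\caption{Aggregation by timers}\label{alg:timers}
At every arrival time and every expiry time, do the following in order.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Serve each new request with $x_r=0$ or $s_r\ge1/2$ alone. The other
new requests become \emph{unplaced}.
\item Remove the expired timers from the list.
\item Take the unplaced requests that are now unblocked, and call
\textsc{Place} on them in nonincreasing order of length. Remove at once any
timer that a call leaves with duration zero.
\item For each expired open timer $u$ with no running saving child, serve
$Q_u$ if it is nonempty and not yet served.
\end{enumerate}
\textsc{Place}$(r)$:
\begin{enumerate}[itemsep=1pt]
\item Let $w$ be the last timer in the list with $L_w\ge\ell_r$, if any.
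\item If $w$ exists, is saving, and has $h_w>\ell_r$, set $L_w\gets h_w$
and open $w$.
\item If $w$ is open, start a child of $w$ with duration $0$ and call the
child $w$. If $w$ does not exist, let $w$ be a new saving timer at the
front of the list, with duration $0$, ceiling $\infty$, and no parent. In
every case, now set $L_w\gets\ell_r$.
\item If $U_w<\infty$ and $h_w+2s_rU_w\le\ell_r$, add $r$ to the batch of
the parent of $w$, set $h_w\gets h_w+2s_rU_w$, and return.
\item Otherwise, open $w$ and add $r$ to $Q_w$. Let
$k_r=(1-2s_r)\ell_r$. If $h_w\le k_r$, set $h_w\gets k_r$. If instead
$h_w>k_r$, start a child of $w$ with duration $h_w-k_r$ and floor $\ell_r$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:timers} is $6$-competitive for LAD with arbitrary
indivisible sizes, and in particular for every capacity $g$. It is
deterministic and runs in polynomial time on rational input.
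\end{theorem}

\subsection{Why one charge is enough}

Sum over all timers created so far, including expired ones, and set
\[
 \Phi=\sum_{w\text{ open}}L_w+\sum_{w\text{ saving}}h_w.
\]
Let $y_r$ be the increase of $\Phi$ during \textsc{Place}$(r)$. For a
request served alone in~(a), let $y_r=x_r/6$.
Appendix~\ref{app:upper} proves the following three statements.

\begin{lemma}\label{lem:feasible}
Every request is served exactly once, and every served batch is feasible.
\end{lemma}

\begin{lemma}\label{lem:cost}
$\ALG\le6\sum_ry_r$.
\end{lemma}

\begin{lemma}\label{lem:dual}
The charges $y_r$ satisfy~\eqref{eq:dual}.
\end{lemma}

The factor six has three parts. The batch of an open timer $u$ has radius
at most $4L_u$. Its requests wait at most $L_u$ before they are placed, and
the timer runs for at most $L_u$. Any further wait is paid by a saving child.

For Lemma~\ref{lem:dual}, fix $B$ and let $H=X_B/4$. Payments to timers
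with ceiling at most $H$ are bounded by $2H$ per unit of size. Any other
timer extended by $B$ has a band that straddles $H$, so no two such timers
run together. The size terms total at most $2H$, and these extensions
total at most $D_B+2H$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The three lemmas give a feasible schedule with
$\ALG\le6\sum_ry_r\le6\OPT$. Appendix~\ref{app:time} checks the running time.
\end{proof}

The constant is tight for this algorithm. Release $g$ requests with
strictly increasing radii arbitrarily close to $1$, each just after its
predecessor is placed. Every request but the first is blocked for about
$(1-2/g)/4$ and then waits equally long in a batch of its own. As $g$
grows, the algorithm pays $(3/2-o(1))g$, while one offline batch costs
$(1/4+o(1))g$.

\subsection{Online advice}

In the advice model of~\cite{source}, a proposed schedule is revealed one
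service at a time, when that service is due. Their Theorem~4.1 takes any
deterministic $R$-competitive algorithm for capacity $g$ and any
$0<\eps\le1$. It produces a deterministic algorithm that costs at most
$1+\eps$ times the advice whenever the advice is complete and feasible
(consistency), and at most $(32/\eps^2+72/\eps+36)R\OPT$ for arbitrary
advice (robustness). Taking $R=6$ gives the following.

\begin{corollary}
For every $g$ and $0<\eps\le1$, LAD has a deterministic
$(1+\eps)$-consistent algorithm with robustness $192/\eps^2+432/\eps+216$.
\end{corollary}

\section{Capacity raises the ratio above two}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $g\ge416$, no deterministic algorithm for LAD with capacity $g$
is $2.1$-competitive, even if all radii belong to $\{1,1/5,1/50\}$.
\end{theorem}

Call requests at these radii \emph{far}, \emph{middle}, and \emph{near}.
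At time $0$, the adversary releases one far request and $g-8$ middle
requests. They fit in one batch with seven places to spare. The algorithm
cannot serve the far request early, because more far requests may follow.
It cannot serve the middle requests separately either, because the offline
schedule carries them for free. So it still holds all of them just before
time $1/4$.

At time $1/4$, the adversary releases eight near requests, one more than
the batch can take. It repeats this burst whenever the algorithm serves
only near requests. Offline, the middle requests can leave at time $0$, and
all near requests can travel with the far one. The algorithm must remove
the middle requests after they have aged, keep paying for a second batch,
or serve the far request too soon. Appendix~\ref{app:lower} shows that
each choice exceeds the ratio $2.1$.

\section{Conclusion and future directions}

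The optimal deterministic ratio of capacitated LAD, uniformly over all
capacities, lies between $2.1$ and $6$. We have not determined it. Our
algorithm never enlarges the radius bound of an open batch and never moves
a placed request. Allowing either seems the most direct route to a smaller
constant.

The lower bound uses an adaptive adversary, so it leaves open whether the
randomized ratio exceeds $e/(e-1)$. The upper bound uses the total order of
radii and makes no claim about branching trees.

\appendix

\section{Detailed analysis of the timer algorithm}\label{app:upper}

Requests passed to \textsc{Place} have $\ell_r>0$ and $s_r<1/2$, so
$0<k_r\le\ell_r$. We write $w(r)$ for the timer called $w$ at the end of
Step~3. At that point it is saving and satisfies
\begin{equation}\label{eq:ready}
 h_{w(r)}\le\ell_r=L_{w(r)}.
\end{equation}
Indeed, either it is new, or it is a saving timer to which Step~2 did not apply.

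\subsection{Disjoint bands and short waits}

\begin{lemma}\label{lem:order}
Between calls of \textsc{Place}, every timer satisfies
$0\le h_w\le L_w\le U_w$, and
\begin{equation}\label{eq:order}
 L_w\ge U_v\qquad\text{whenever $w$ precedes $v$ in the list.}
\end{equation}
Durations never decrease, floors never increase, and the parameters of an
open timer do not change after the call that opens it. Every request is
unblocked when it is placed.
\end{lemma}

\begin{proof}
Removing timers preserves the claims. Suppose they hold before
\textsc{Place}$(r)$ and that $r$ is unblocked. Floors are nonincreasing
along the list, so the timers with floor at least $\ell_r$ form an initial
segment. Every later timer has ceiling below $\ell_r$, since it does not
block $r$.

Among existing timers, the call changes the parameters of at most one. This
is the last timer of the segment, and it is changed only if it is saving.
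New timers are inserted directly after the segment. Every new or changed
timer ends with floor at least $\ell_r$, which exceeds the ceilings of the
old timers outside the segment. The ceiling of a new child is the floor of
its parent, and hence at most every earlier floor. A timer with infinite
ceiling is created only when the segment is empty. This
proves~\eqref{eq:order}.

Step~2 lowers a floor to the duration. Step~3 sets a floor to $\ell_r$,
which is at most the previous floor or, for a new timer, the ceiling.
By~\eqref{eq:ready}, Steps~4 and~5 leave the duration of $w(r)$ between its
old value and $\ell_r$. A child started in Step~5 has duration at most
$\ell_r$, and its floor and ceiling equal $\ell_r$. This proves the other
claims about timers.

Finally, no new or changed band contains a length of at most $\ell_r$. The
requests that follow $r$ in~(c) therefore remain unblocked.
\end{proof}

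\begin{lemma}\label{lem:wait}
A request $r$ not served in~(a) is placed by time $a_r+\ell_r$.
\end{lemma}

\begin{proof}
If $r$ is not placed on arrival, it is blocked by a timer $w$ with
$t_w\le a_r$. From then on $h_w\le L_w<\ell_r$, so $w$ expires before
$a_r+\ell_r$. Its band contains $\ell_r$ until it is removed.
By~\eqref{eq:order}, no other timer in the list blocks $r$ during this
time. Thus $r$ is unblocked, and is placed, when $w$ is removed.
\end{proof}

\subsection{Capacity}

\begin{lemma}\label{lem:children}
The children of an open timer $u$ run during disjoint intervals. Their
final durations sum to at most $h_u+L_u$.
\end{lemma}

\begin{proof}
A child started in Step~5 is the first child of its parent. Suppose that
\textsc{Place}$(r)$ starts a child of $u$ in Step~3 while another child $v$
is running. Then $\ell_r\le L_u=U_v$. Since $v$ does not block $r$, we have
$L_v\ge\ell_r$. But $v$ follows $u$ in the list, contrary to the choice in
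Step~1. The intervals are therefore disjoint.

Each child starts while $u$ is running and has duration at most its ceiling
$L_u$. All the intervals thus lie in $[t_u,t_u+h_u+L_u]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Fix an open timer $u$, and let $S$ be the total size added to $Q_u$ in
Step~4. These additions extend the children of $u$ by $2L_uS$ in total.

If $u$ was opened in Step~2, then $h_u=L_u$ and $s(Q_u)=S$.
Lemma~\ref{lem:children} gives $2L_uS\le2L_u$, so $S\le1$.

If $u$ was opened by $r$ in Step~5, then $L_u=\ell_r$ and $s(Q_u)=S+s_r$.
Either $h_u=k_r$, or the first child starts with duration $h_u-k_r$. In
both cases Lemma~\ref{lem:children} gives
\[
 2L_uS+(h_u-k_r)\le h_u+L_u.
\]
Since $k_r=(1-2s_r)L_u$, this says that $S\le1-s_r$.

By Lemma~\ref{lem:wait}, each request not served in~(a) enters exactly one
batch. A request enters $Q_u$ only while $u$ or a saving child of $u$ is in
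the list. An expired timer starts no children, so no request enters after
$Q_u$ is served. There are finitely many timers and all of them expire.
Hence every nonempty batch is served.
\end{proof}

\subsection{The cost of the batches}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Use the final parameters of all timers. Let $z_w$ be the time for which $w$
runs as a saving timer. An open timer $u$ was opened at time $t_u+z_u$,
and a timer that never opens has $z_w=h_w$.

Every $r\in Q_u$ has $\ell_r\le L_u$ and is placed no earlier than
$t_u+z_u$. Its radius is thus at most $4L_u$, and Lemma~\ref{lem:wait}
gives $a_r\ge t_u+z_u-L_u$. After $t_u+h_u$, the batch waits only while a
saving child of $u$ is running. It therefore costs at most
\[
 5L_u+h_u-z_u+\sum_{v\text{ child of }u}z_v.
\]
Each timer has at most one parent. Summing over the open timers gives at most
\[
 \sum_{u\text{ open}}(5L_u+h_u-z_u)+\sum_vz_v
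 =\sum_{u\text{ open}}(5L_u+h_u)+\sum_{v\text{ saving}}h_v
 \le6\Phi.
\]
The potential starts at zero and changes only in \textsc{Place}, so its
final value is the total charge of the placed requests. Each other request
costs $x_r=6y_r$.
\end{proof}

\subsection{The charges inside an offline batch}

For a placed request $r$, let $h$ and $h'$ be the durations of $w=w(r)$
after Step~3 and after the call. Its \emph{extension} is the possibly empty
interval $J_r=[t_w+h,t_w+h')$.

\begin{lemma}\label{lem:charge}
Every placed request satisfies $y_r\le2s_r\ell_r+|J_r|$. If
$U_{w(r)}<\infty$, then also $y_r\le2s_rU_{w(r)}$.
\end{lemma}

\begin{proof}
Steps~1--3 do not change $\Phi$. If Step~4 succeeds, then
$y_r=2s_rU_w=|J_r|$. Otherwise, Step~5 replaces the term $h$ by $\ell_r$,
and a new child contributes $\max\{h-k_r,0\}$. Since
$\ell_r-k_r=2s_r\ell_r$ and $|J_r|=\max\{k_r-h,0\}$, we get
\[
 y_r=\max\{\ell_r-h,\,2s_r\ell_r\}=2s_r\ell_r+|J_r|.
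\]
If $U_w<\infty$, the failed test gives $\ell_r-h<2s_rU_w$. Moreover
$\ell_r\le U_w$, so both terms of the maximum are at most $2s_rU_w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Fix a feasible set $B$ and let $H=X_B/4$, so that $\ell_r\le H$ on $B$. Let
$B'$ consist of the placed requests $r\in B$ with $U_{w(r)}>H$.

A placed request in $B\setminus B'$ has $y_r\le2s_rH$ by
Lemma~\ref{lem:charge}. The same holds for a request served in~(a), since
either $y_r=0$, or $s_r\ge1/2$ and $y_r=x_r/6\le H$. A request in $B'$ has
$y_r\le2s_rH+|J_r|$. As $s(B)\le1$, we obtain
\begin{equation}\label{eq:split}
 \sum_{r\in B}y_r\le2H+\sum_{r\in B'}|J_r|.
\end{equation}

Suppose that $r$ is placed at time $t$. The timer $w(r)$ is then running or
new, so $J_r$ starts no earlier than $t$. It ends by $t+\ell_r$, because
$t_{w(r)}\le t$ and $h'\le\ell_r$. By Lemma~\ref{lem:wait},
$J_r\subseteq[a_r,a_r+2H]$. All extensions in~\eqref{eq:split} therefore
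lie in one interval of length $D_B+2H$.

We claim that they are disjoint. Extensions of one timer are disjoint
because its duration never decreases. Suppose that $r,q\in B'$ have
different timers and that $t'\in J_r\cap J_q$. After all actions at time
$t'$, both requests have been placed and both timers are running. Both
floors are then at most $H$, and both ceilings exceed $H$. This
contradicts~\eqref{eq:order}.

The right side of~\eqref{eq:split} is thus at most $D_B+4H=D_B+X_B$.
\end{proof}

\subsection{Implementation}\label{app:time}

Each call creates at most two timers. An input of $n$ requests therefore
has $O(n)$ events and needs polynomially many arithmetic operations.

For rational input, let $M$ be the product of the denominators of all
lengths and of the sizes of the requests placed so far. By induction, every
duration, floor, and finite ceiling is a multiple of $1/M$. Indeed, a call
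only adds and subtracts lengths, earlier parameters, and their products
with $2s_r$. These values are bounded by $\max_r\ell_r$. Every event time
is an arrival time plus at most $2n$ durations. All numbers thus have
polynomial bit length.

\section{Proof of the lower bound}\label{app:lower}

Fix $g\ge416$ and suppose that a deterministic algorithm is $R$-competitive
with $R=2.1$. Its \emph{exposure} at time $T$ is the cost of its services
up to and including $T$, plus the age of its oldest request still pending
afterward, if there is one. Its total cost is at least its exposure.

\subsection{The slack needed for further far requests}

\begin{lemma}\label{lem:chase}
Consider an input with radii at most $1$ and no arrival after $T$, and let
$A$ be the exposure at $T$. Suppose that some offline schedule of cost $O$
serves a far request at time $T$, in a batch with at least $N$ free places.
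Then
\[
 RO-A\ge\sigma_N:=\sum_{j=0}^{N-1}R^{-j}.
\]
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=0$, the claim is competitiveness. For
$N\ge1$, add a far request at time $T+\delta$, where $\delta>0$. The
algorithm serves it at some time $T'=T+\delta+w$.

The exposure at $T'$ is at least $A+1+w$. To see this, let $\alpha$ be the
age at $T$ of the oldest pending request, if there is one. If it travels
with the new request, their batch costs at least $1+w+\alpha$. Otherwise,
the batch of the new request costs at least $1+w$, and the old request
contributes at least $\alpha$ through another batch or by still being pending.

Offline, add the new request to the given batch. Serving this batch at
$T+\delta$ and using competitiveness gives
\[
 RO-A+R\delta\ge1+w.
\]
Serving it at $T'$ and using the induction hypothesis gives
\[
 RO-A+R\delta\ge1-(R-1)w+\sigma_{N-1}.
\]
Average these inequalities with weights $1-1/R$ and $1/R$. The terms in $w$
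cancel, leaving $RO-A+R\delta\ge1+\sigma_{N-1}/R=\sigma_N$. Now let
$\delta$ tend to zero.
\end{proof}

The inputs below contain one far request, released at time $0$. Let $T$ be
the time at which the algorithm serves it. No request will arrive after
$T$. The far batch costs $1+T$, and we write the exposure at $T$ as
$1+T+E$, where $E\ge0$.

Suppose that $\OPT\le1+C$. Suppose also that a schedule of cost $1+T+C'$
serves the far request at time $T$ with at least seven free places. Since
$\sigma_7>1.89$, Lemma~\ref{lem:chase} gives
\begin{equation}\label{eq:early}
 1.1(1+T)>1.89+E-2.1C'.
\end{equation}
Competitiveness gives $1+T\le2.1(1+C)-E$. Eliminating $T$ yields
\begin{equation}\label{eq:extra}
 E<0.2+1.1C+C'.
\end{equation}

\subsection{The blocked batch}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Release one far request and $g-8$ middle requests at time $0$. On this
input we may take $C=C'=0$. Inequality~\eqref{eq:early} gives $T>1/4$.
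Inequality~\eqref{eq:extra} gives $E<0.2$, so no middle request is served
before $T$. In particular, the algorithm serves nothing before time $1/4$.

\emph{The bursts.}
Extend the input by a burst of eight near requests at time $1/4$. After
each burst, consider the first time $t$, at or after the burst, at which
the algorithm serves something. Stop if it serves a far or middle request
at $t$, or if $51$ bursts have been released. Otherwise, release another
burst in $(t,t+10^{-6}]$, before the algorithm's next service. This is
possible because the algorithm is deterministic and has finitely many
service times on the current input.

From now on, $T$ and $E$ refer to the final input. Let it have $n+1$
bursts, the last at time $b\le T$, and put
\[
 K=\frac n{50}+b-\frac14,\qquad \eta=10^{-4}.
\]
The service following each of the first $n$ bursts costs at least $1/50$
plus the time since that burst. The gaps between these services and the
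next bursts total less than $\eta$. Hence the services before $b$ cost at
least $K-\eta$. They contain only near requests, so $E\ge K-\eta$.

\emph{Two offline schedules.}
First, serve the far and middle requests at time $0$. The near requests can
be served burst by burst for $(n+1)/50$, or together for $1/50+b-1/4$. The
cheaper option costs at most the average, so we may take $C=0.02+K/2$.

Second, serve the middle requests at time $0$ and all other requests at
$T$. The latter batch has at most $1+8\cdot51=409$ requests, and hence at
least seven free places. We may thus take $C'=0.2$.
Inequalities~\eqref{eq:early} and~\eqref{eq:extra} become
\begin{equation}\label{eq:final}
 1.1(1+T)>1.47+E,\qquad E<0.422+0.55K.
\end{equation}
Together with $E\ge K-\eta$, the second gives $K<0.94$ and $E<0.94$. In
particular, $n<50$. The bursts therefore stopped because a far or middle
request was served at the first service time at or after $b$.

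\emph{Case 1: all middle requests travel with the far request.}
Then $T$ is that first service time. The far batch has room for only seven
near requests, so it omits a request of the last burst. This request is
served in another batch at $T$ or remains pending. Consequently,
\[
 E\ge K-\eta+(T-b)\ge T-\tfrac14-\eta.
\]
The first inequality in~\eqref{eq:final} now gives
$1.1(1.25+\eta+E)>1.47+E$. Thus $E>0.948$, a contradiction.

\emph{Case 2: some middle request does not travel with the far request.}
Either it is served in another batch during $[b,T]$, at cost at least
$1/5+1/4=0.45$, or it remains pending at $T$ with age $T$. It thus
contributes at least $\min\{0.45,T\}$ to $E$, in addition to the services
before $b$. Since $T\ge1/4$, we have $E\ge1/4$, and the first inequality
in~\eqref{eq:final} gives $T>0.56$. Hence $E\ge K-\eta+0.45$. This
contradicts the second inequality in~\eqref{eq:final}.
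\end{proof}

\end{document}
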